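\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Sch}{\mathcal S}
\newcommand{\N}{\mathcal N}
\newcommand{\II}{I\!I}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Quasiconformal extension of conformal immersions]
{Quasiconformal extension of conformal immersions in every dimension and codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Ahlfors--Weill theorem for conformal immersions of any dimension $m\ge2$ and any codimension. If a conformal immersion of the unit ball of $\R^m$ into $\R^n$ has Ahlfors' Schwarzian at most $2t/(1-|x|^2)^2$ along lines, with $t<1$, then it extends to a quasiconformal homeomorphism of the $n$-sphere, with linear dilatation bounded in terms of $m$ and $t$. Minimality is not assumed, and the range of $t$ is sharp. This is a case of a rigidity theorem: two conformal immersions of bi-Lipschitz equivalent manifolds of bounded geometry, both satisfying Stowe's injectivity criterion with a uniform margin, differ by a quasiconformal homeomorphism of the ambient sphere. Spatial forms of the extension criteria of Nehari, Pokornyi, Becker and Epstein type follow.
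\end{abstract}
\maketitle

\section{Introduction}

Nehari proved that a holomorphic function with $|\Sch f|\le 2/(1-|z|^2)^2$ in the unit disk $\D$ is injective \cite{Ne}. Ahlfors and Weill proved that, if the bound holds with a factor $t<1$, then $f$ is the restriction of a quasiconformal homeomorphism of the sphere \cite{AW}. The criteria of Becker \cite{Be}, Ahlfors \cite{Ah2} and Epstein \cite{Ep} come in the same two forms.

The injectivity half of this theory has been carried to space in great generality. With the help of Ahlfors' Schwarzian for curves \cite{Ah1}, \cite{CG}, it was established for Weierstrass--Enneper lifts \cite{CDO1}, for holomorphic curves in $\mathbb C^n$ \cite{CDO2}, and by Stowe for conformal immersions of arbitrary Riemannian manifolds \cite{St}. The extension half has lagged behind. Chuaqui, Duren and Osgood obtained a quasiconformal extension for minimal disks in $\R^3$ when the criterion is taken relative to the Poincar\'e metric \cite{CDO3}. Chuaqui treated minimal disks in $\R^3$ relative to other complete metrics \cite{Ch}. Under hypotheses on the boundary behavior of geodesics he constructed a homeomorphic extension, and he left quasiconformality aside. For recent work in the plane and, with a different Schwarzian, in several complex variables, see \cite{Te} and \cite{He}.

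Our aim is an extension theorem for arbitrary conformal immersions. In its simplest form it says that a conformal immersion $f$ of the unit ball $\B^m$ into $\R^n$, $2\le m\le n$, with
\begin{equation}\label{intro}
\Sch_1f(x;v)\le\frac{2t}{(1-|x|^2)^2}\,,\qquad t<1\,,
\end{equation}
extends quasiconformally to $\Sp^n=\R^n\cup\{\infty\}$. Here $\Sch_1f(x;v)$ is Ahlfors' Schwarzian of $f$ along the line through $x$ with unit direction $v$. In particular the closed image, whose boundary may be fractal, is a tame ball. The general form, Theorem \ref{main}, allows other manifolds and other metrics. It assumes neither geodesic convexity nor anything about the endpoints of geodesics. We do not determine the best dilatation, and we do not treat homeomorphic extension in the limiting case $t=1$.

Three ideas are taken from earlier work. The convexity of a canonical function comes from \cite{CO}, \cite{CDO3} and \cite{Ch}, the fibration of space by circles from the last two of these, and the passage to a foliation of hyperbolic space from Epstein \cite{Ep}. The new difficulty is the mean curvature. It governs the way in which the orthogonal fibers spread, and without minimality we have no elliptic estimate for it. We show that the criterion by itself forces a Morrey estimate. This is enough to replace the orthogonal fibers by nearly orthogonal ones that vary in a controlled way.

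Section 2 expresses Ahlfors' Schwarzian in the light cone. Section 3 contains the main theorem and its corollaries, and Section 4 gives two examples that delimit it. The proof occupies Sections 5 and 6: the first has the local estimates and the regularization, and the second builds the extension. We end this Introduction with the definitions and two known results.

\smallskip
All manifolds are connected, and all metrics and immersions are smooth. For a curve $\varphi$ in $\R^n$ with speed $e^\tau$ and curvature $k_\varphi$, Ahlfors' Schwarzian can be written \cite{CG}
\begin{equation}\label{S1}
\Sch_1\varphi=\tau''-\tfrac12(\tau')^2+\tfrac12e^{2\tau}k_\varphi^2\,.
\end{equation}
Let $f:(M,g)\to\R^n$ be a conformal immersion, so that $f^*g_0=e^{2\sigma}g$, where $g_0$ is the Euclidean metric. For a unit vector $v$, with geodesic $\gamma_v$, put
$$Q_gf(v)=\Sch_1(f\circ\gamma_v)(0)\,.$$
Thus $\Sch_1f(x;v)=Q_{g_0}f(v)$. For a complete metric, Stowe's criterion amounts to $Q_gf\le0$.

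A homeomorphism $F$ of $\Sp^n$ is quasiconformal, with linear dilatation at most $H$, if at every point $x$
$$\limsup_{r\to0}\frac{\max\{d(Fx,Fy):d(x,y)=r\}}{\min\{d(Fx,Fy):d(x,y)=r\}}\le H\,.$$

\begin{thma}[\cite{Mo}; see also \cite{BS}]
An $L$-bi-Lipschitz homeomorphism of hyperbolic space $\HH^{n+1}$ extends to a homeomorphism of $\HH^{n+1}\cup\Sp^n$. The boundary map is quasiconformal, with linear dilatation bounded in terms of $L$.
\end{thma}

\begin{thmb}[\cite{JK}]
Suppose that on a geodesic ball of given radius in an $m$-manifold the sectional curvature is bounded and the injectivity radius is bounded below. Then a concentric ball carries coordinates in which $\frac12\delta_{ij}\le g_{ij}\le2\delta_{ij}$ and the Christoffel symbols are bounded in $C^{3/4}$. Its radius and the bound depend only on $m$ and the given data.
\end{thmb}

\section{Ahlfors' Schwarzian and the Light Cone}

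The light cone model of M\"obius geometry is classical; see \cite{BPP} for its relation to Schwarzian derivatives. Let $\LL=\R^{n+2}$ carry the form
$$\ip pq=-p_0q_0+p_1q_1+\dots+p_{n+1}q_{n+1}\,.$$
We write $p\succeq0$ if $\ip pp\le0$ and $p_0\ge0$, and $p\succeq q$ if $p-q\succeq0$. Then $\HH^{n+1}=\{p\succeq0:\ip pp=-1\}$. Its ideal boundary is the set of null rays $[p]$, $p\succeq 0$, which we identify with $\Sp^n$ through
$$\iota(x)=\Big(\frac{1+|x|^2}2,\;x,\;\frac{1-|x|^2}2\Big)\,,\qquad \ip{\iota(x)}{\iota(y)}=-\frac12|x-y|^2\,.$$

Each $\xi\in\HH^{n+1}$ defines a Euclidean norm $|p|_\xi^2=\ip pp+2\ip p\xi^2$. We have $|\ip pq|\le|p|_\xi|q|_\xi$, and points $\xi$ at bounded distance give uniformly comparable norms. Taking $\xi=(1,0,\dots,0)$, one checks that
\begin{equation}\label{M1}
\pm p\preceq2|p|_\xi\,\xi\quad\text{for all }p\,,
\end{equation}
and that for $p\succeq0$, $p\neq 0$,
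\begin{equation}\label{M2}
-\ip p\xi\le|p|_\xi\le-2\ip p\xi\,,\qquad p\succeq\frac{-\ip pp}{2|p|_\xi}\,\xi\,.
\end{equation}
For $p,q\succeq0$ the reversed Schwarz inequality $-\ip pq\ge\sqrt{\ip pp\ip qq}$ holds, so the sets $\{p\succeq0:\ip pp\le-c\}$ are convex. Finally, a vector $p$ orthogonal to a nonzero null vector has $\ip pp\ge0$.

To a conformal immersion $f:(M,g)\to\R^n$ we attach
$$Y=e^{-\sigma}\,\iota\circ f:M\to\LL\,,\qquad B=\Hess_gY\,.$$
Then $\ip YY=0$ and $\ip{dY}{dY}=g$. So $Y$ is an isometric immersion with second fundamental form $B$, and
\begin{equation}\label{BY}
\ip B{dY}=0\,,\qquad \ip BY=-g\,.
\end{equation}
We abbreviate $B(v,w)$ to $B_{vw}$. For orthonormal $v,w$, the Gauss equation gives the sectional curvature of $g$ as
\begin{equation}\label{gauss}
K_g(v,w)=\ip{B_{vv}}{B_{ww}}-\ip{B_{vw}}{B_{vw}}\,.
\end{equation}

\begin{lemma}\label{lem:Q}
For every unit vector $v$ we have $\ip{B_{vv}}{B_{vv}}=2Q_gf(v)$. At a point where $Q_gf\le-a<0$ in all directions, $B_{vv}\succeq0$ and $K_g\le-2a$.
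\end{lemma}

\begin{proof}
Let $\varphi=f\circ\gamma_v$, $|\varphi'|=e^\tau$ and $Z=\iota\circ\varphi$. Then $\ip ZZ=\ip Z{Z'}=0$,
$$\ip{Z'}{Z'}=-\ip Z{Z''}=e^{2\tau}\,,\qquad\ip{Z'}{Z''}=e^{2\tau}\tau'\,,$$
and $\ip{Z''}{Z''}=|\varphi''|^2=e^{2\tau}\big((\tau')^2+e^{2\tau}k_\varphi^2\big)$. Since
$$B_{vv}=(e^{-\tau}Z)''=e^{-\tau}\big(Z''-2\tau'Z'+((\tau')^2-\tau'')Z\big)\,,$$
its square is $2\tau''-(\tau')^2+e^{2\tau}k_\varphi^2=2\Sch_1\varphi$.

If this is negative, then $\ip{B_{vv}}Y=-1$ shows that $B_{vv}\succeq0$. In \eqref{gauss} the first term is at most $-2a$ by the reversed Schwarz inequality, and $\ip{B_{vw}}{B_{vw}}\ge0$ because $B_{vw}$ is orthogonal to $Y$.
\end{proof}

For a function $\rho$ on $(M,g)$ and a unit vector $v$, set
$$R[\rho](v)=\Hess\rho(v,v)-d\rho(v)^2+\tfrac12|\nabla\rho|^2\,.$$

\begin{lemma}\label{lem:change}
If $\tilde g=e^{2\rho}g$, then $e^{2\rho}Q_{\tilde g}f(e^{-\rho}v)=Q_gf(v)-R[\rho](v)$.
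\end{lemma}

\begin{proof}
We have $\tilde Y=e^\rho Y$, and the rule for the Hessian under a conformal change gives
$$e^{-\rho}\tilde B(v,v)=B_{vv}+dY(\nabla\rho)+\big(\Hess\rho(v,v)-d\rho(v)^2+|\nabla\rho|^2\big)Y\,.$$
Square this, using \eqref{BY} and Lemma \ref{lem:Q}.
\end{proof}

On a Euclidean domain, the choice $\rho=\sigma$ yields
\begin{equation}\label{S1f}
\Sch_1f(x;v)=R[\sigma](v)+\tfrac12e^{2\sigma}|\II(V,V)|^2\,,
\end{equation}
where $\II$ is the second fundamental form of $f$ and $V=e^{-\sigma}df(v)$. We also recall that the curvature of $g=e^{2\rho}g_0$ is given, for Euclidean orthonormal $v,w$, by
\begin{equation}\label{Krho}
e^{2\rho}K_g(v,w)=-R[\rho](v)-R[\rho](w)\,.
\end{equation}

\section{Quasiconformally Flat Balls}

The hypothesis of the main theorem is Stowe's inequality with a margin. The margin is measured by a variable unit of length, which allows the metric in the criterion to be incomplete.

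\begin{defn}\label{def:adm}
Let $\kappa\ge1$, and let $\ell$ be a smooth positive function on a Riemannian manifold $(M,g)$ of dimension $m\ge2$. A conformal immersion $f:M\to\R^n$ is \emph{$\kappa$-admissible with scale $\ell$} if:

\smallskip
\noindent(a) the metric $\hat g=\ell^{-2}g$ is complete, $|d\ell|_g\le\kappa$, and at each $x$ the exponential map of $g$ is defined and is a diffeomorphism on the ball of radius $\ell(x)/\kappa$;

\smallskip
\noindent(b) $K_g\ge-\kappa/\ell^2$;

\smallskip
\noindent(c) $Q_gf\le-1/(\kappa\ell^2)$.

\smallskip
\noindent The \emph{limit set} $\Lambda\subset\Sp^n$ consists of the limits of sequences $f(x_j)$ with $x_j$ leaving every compact subset of $M$.
\end{defn}

\begin{thm}\label{main}
\emph{(i)} If $f:M\to\R^n$ is admissible, then $M$ is contractible and $f$ is an embedding. There is a homeomorphism
$$\psi:M\times\Sp^{n-m}\to\Sp^n\setminus\Lambda$$
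with $\psi(x,\mathbf e_1)=f(x)$, which takes each $\{x\}\times\Sp^{n-m}$ onto a round sphere by a M\"obius map.

\smallskip
\emph{(ii)} Let $f_1:M_1\to\R^n$ and $f_2:M_2\to\R^n$ be $\kappa$-admissible, and let $\phi:(M_1,\hat g_1)\to(M_2,\hat g_2)$ be an $L$-bi-Lipschitz homeomorphism. Then there is a quasiconformal homeomorphism $F$ of $\Sp^n$ with
$$F\circ f_1=f_2\circ\phi\,.$$
Its linear dilatation is bounded in terms of $m$, $\kappa$ and $L$, independently of $n$.
\end{thm}

The proof is given in Sections 5 and 6. We first derive the consequences, beginning with the ball.

\begin{thm}\label{ball}
Let $\rho$ be a smooth function on $\B^m$, $m\ge2$, such that for all orthonormal $v,w$
\begin{equation}\label{rho}
|\nabla\rho|\le\frac A{1-|x|^2}\,,\qquad R[\rho](v)+R[\rho](w)\le\frac A{(1-|x|^2)^2}\,.
\end{equation}
Let $f:\B^m\to\R^n$ be a conformal immersion such that, for some $a>0$ and all unit vectors $v$,
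\begin{equation}\label{crit}
\Sch_1f(x;v)\le R[\rho](v)-\frac a{(1-|x|^2)^2}\,.
\end{equation}
Then $f$ extends to a quasiconformal homeomorphism of $\Sp^n$, with linear dilatation bounded in terms of $m$, $A$ and $a$.
\end{thm}

\begin{proof}
Let $g=e^{2\rho}g_0$ and $\ell=\frac12e^\rho(1-|x|^2)$, so that $\hat g$ is the Poincar\'e metric. Then $|d\ell|_g\le1+A/2$, and (b) and (c) follow from \eqref{Krho} and Lemma \ref{lem:change}.

To finish (a), note that $g$-balls of radius a small multiple of $\ell(x)$ about $x$ are relatively compact. There are no conjugate points, since $K_g<0$ by Lemma \ref{lem:Q}. By Klingenberg's lemma it remains to exclude short geodesic loops. A geodesic of $g$ has Euclidean curvature at most $|\nabla\rho|$, and the tangent of a loop turns through at least $\pi$. So a geodesic loop at $x$ has $\hat g$-length at least $2\pi/A$, and its $g$-length is at least a fixed multiple of $\ell(x)$.

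Thus $f$ is admissible. So is the inclusion $\B^m\subset\R^n$ with the Poincar\'e metric and $\ell=1$, for which $Q=-1/2$. Apply Theorem \ref{main}(ii) with $\phi$ the identity.
\end{proof}

The first corollary covers \eqref{intro} and the two other classical weights of Nehari and Pokornyi.

\begin{cor}\label{nehari}
Let $p(r)$ be one of $(1-r^2)^{-2}$, $\pi^2/4$ and $2(1-r^2)^{-1}$, and let $0\le t<1$. A conformal immersion $f:\B^m\to\R^n$, $m\geq 2$, with
$$\Sch_1f(x;v)\le2t\,p(|x|)$$
extends to a quasiconformal homeomorphism of $\Sp^n$, with linear dilatation bounded in terms of $m$ and $t$.
\end{cor}

\begin{proof}
For a radial function $\rho(r)$, the value $R[\rho](v)$ is a convex combination of $\rho''-\frac12(\rho')^2$ and $\rho'/r+\frac12(\rho')^2$. For the first weight take $\rho=-\log(1-r^2)$; both expressions equal $2p$.

For the other two, let $\rho_0=-2\log u$ with $u=\cos(\pi r/2)$ and $u=1-r^2$ respectively. Then $\rho_0''-\frac12(\rho_0')^2=2p$ and $\rho_0'/r\ge2p$. With $s=(1+t)/2$ and $\rho=s\rho_0$ we get
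$$R[\rho]-2tp\ge(1-t)p+\tfrac12s(1-s)(\rho_0')^2\ge\frac{a(t)}{(1-r^2)^2}\,,\qquad a(t)>0\,.$$
In all three cases \eqref{rho} is clear.
\end{proof}

Next is Becker's criterion; compare \cite[Corollary 4.6]{Ch}. Write $\|\II\|$ for the maximum of $|\II(V,V)|$ over unit vectors.

\begin{cor}
Let $f:\B^m\to\R^n$, $m\geq 2$, be a conformal immersion with
$$|x|(1-|x|^2)|\nabla\sigma|+\tfrac14(1-|x|^2)^2e^{2\sigma}\|\II\|^2\le t<1\,.$$
Then $f$ extends to a quasiconformal homeomorphism of $\Sp^n$.
\end{cor}

\begin{proof}
Take $\rho=\sigma+\lambda$ with $\lambda=-\log(1-|x|^2)$. Then
$$R[\rho](v)=R[\sigma](v)+\frac2{(1-|x|^2)^2}+\nabla\sigma\cdot\big(\nabla\lambda-2\,d\lambda(v)\,v\big)\,,$$
and the last vector has length $2|x|/(1-|x|^2)$. By \eqref{S1f}, inequality \eqref{crit} holds with $a=2(1-t)$. The function $(1-|x|^2)|\nabla\sigma|$ is bounded, and $R[\sigma](v)+R[\sigma](w)\le2e^{2\sigma}\|\II\|^2$ by \eqref{Krho} and the Gauss equation for $f$. This gives \eqref{rho}.
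\end{proof}

For minimal disks, in any codimension, we obtain a quasiconformal counterpart of \cite[Theorem 4.1]{Ch}. As in that paper, $\Sch f=2(\sigma_{zz}-\sigma_z^2)$ and $K$ is the Gaussian curvature of the surface.

\begin{cor}
Let $f:\D\to\R^n$ be a conformal minimal immersion. Suppose that $(1-|z|^2)|\rho_z|$ and $(1-|z|^2)^2\rho_{z\bar z}$ are bounded, and that for some $a>0$
$$\big|\Sch f-2(\rho_{zz}-\rho_z^2)\big|+e^{2\sigma}|K|\le2\rho_{z\bar z}-\frac a{(1-|z|^2)^2}\,.$$
Then $f$ extends to a quasiconformal homeomorphism of $\Sp^n$.
\end{cor}

\begin{proof}
In the plane, $R[\rho](v)=\operatorname{Re}\{2(\rho_{zz}-\rho_z^2)v^2\}+2\rho_{z\bar z}$. For a minimal surface, $2\sigma_{z\bar z}=\frac12e^{2\sigma}|K|$ and $\|\II\|^2\le|K|$. So \eqref{rho} holds, and \eqref{crit} follows from \eqref{S1f}.
\end{proof}

For complete surfaces no model needs to be given in advance.

\begin{cor}\label{surface}
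Let $(M,g)$ be a complete surface with curvature bounded below, and let $f:M\to\R^n$ be a conformal immersion with $Q_gf\le-a<0$. Then $M$ is conformally equivalent to $\D$, and $f$, regarded as a map of $\D$, extends to a quasiconformal homeomorphism of $\Sp^n$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:Q} the curvature lies between two negative constants. So the lift of $f$ to the universal cover is admissible with $\ell=1$. It is therefore injective, and $M$ is simply connected. By Yau's Schwarz lemma \cite{Ya}, $M$ is conformally the disk and $g$ is bi-Lipschitz equivalent to the Poincar\'e metric. Theorem \ref{main}(ii) applies.
\end{proof}

\section{Extremal Examples}

We show first that \eqref{intro} with $t=1$ does not give an extension, for any $n>m\ge2$. Consider the half-cylinder $\R\times\Sp^{m-1}_+\subset\R^{m+1}$, where $\Sp^{m-1}_+$ is the hemisphere on which the last coordinate $u$ is positive. Let $g'$ be the induced metric and $g=u^{-2}g'$. The map $(s,\omega)\mapsto e^s\omega$ identifies $g$ with the hyperbolic metric of a half-space.

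Let $f$ be the inclusion, and let $v$ be a $g'$-unit vector at angle $\vartheta$ with the rulings. Then $Q_{g'}f(v)=\frac12\sin^4\vartheta$, while
$$R[-\log u](v)=-\frac{\Hess u(v,v)}u+\frac{|\nabla u|^2}{2u^2}\ge\sin^2\vartheta\,.$$
Hence $Q_gf\le0$. A conformal parametrization of the half-cylinder by $\B^m$ therefore satisfies \eqref{intro} with $t=1$. It sends two boundary points to $\infty$, so it has no homeomorphic extension.

\smallskip
Second, Corollary \ref{surface} fails in dimension three, so the comparison manifold in Theorem \ref{main}(ii) cannot always be the ball. We use a product domain, as in Tukia's example \cite{Tu}. Define $\varphi$ on the half-plane $y>0$ by
$$\log\varphi'(z)=\varepsilon\sum_{j\ge0}e^{i2^jz}\,.$$
Both $y\,\varphi''/\varphi'$ and $y^2(\varphi''/\varphi')'$ are $O(\varepsilon)$. For small $\varepsilon>0$, therefore, $\varphi$ maps onto a quasidisk $\Omega$ with $\infty\in\partial\Omega$. The lacunary series has finite boundary limits almost nowhere, so no arc of $\partial\Omega$ is rectifiable.

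The function $u=y|\varphi'|$, transferred to $\Omega$, satisfies $|\nabla u|=1+O(\varepsilon)$ and $u\Hess u=O(\varepsilon)$. Give $M=\Omega\times\R$ the complete metric $g=u^{-2}g_0$. By Lemma \ref{lem:change} and \eqref{Krho}, the inclusion $M\subset\R^3$ has $Q_g=-\frac12+O(\varepsilon)$ and $K_g=-1+O(\varepsilon)$, so it is admissible with $\ell=1$. But for such a quasidisk, $\Omega\times\R$ is quasiconformally equivalent to a ball only if $\partial\Omega$ is a chord-arc curve \cite{Va}.

\section{Convexity and Regularization}

From now on $f$ is $\kappa$-admissible, and $c,C$ denote positive constants that depend only on $m$ and $\kappa$. Multiplying $g$ by a constant $\lambda^2$ and $\ell$ by $\lambda$ preserves admissibility and $\hat g$, and multiplies $Y$ by $\lambda$. \emph{Every estimate near a point $x$ is stated after this rescaling has made $\ell(x)=1$.}

Let $D(x,r)$ denote a $g$-ball and put $r_0=1/(10\kappa)$. On $D(x,5r_0)$ we have $\frac12\le\ell\le\frac32$ and $-4\kappa\le K_g<0$, and the injectivity radius is at least $5r_0$.

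For $p\succeq0$ let
$$h_p=-\ip Yp\ge0\,.$$
When $p=\iota(q)$, the function $\sqrt{2h_p}=|f-q|e^{-\sigma/2}$ is the canonical function of \cite{CDO3} and \cite{Ch}. Besides its known convexity, we need the fact that the Hessian of $h_p$ is close to a multiple of the metric. Convex functions with comparable Hessian eigenvalues were studied in \cite{KM}.

\begin{lemma}\label{lem:pinch}
Let $p\succeq0$ and $h=h_p$. Then $h$ is convex, and $\sqrt h$ is convex where $h>0$. For unit $v$ and $0<\eta\le1$,
\begin{equation}\label{pinch}
\Big|\Hess h(v,v)-\frac1m\Delta h\Big|\le\frac\eta m\Delta h+\frac C\eta h\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $B_{vv}\succeq0$, the function $h$ is convex. The vector $Z=B_{vv}+Q_gf(v)Y$ is null, is orthogonal to $dY(v)$, and has $\ip ZY=-1$. The span of $Y,dY(v),Z$ is Lorentzian, so the projection of $p$ to it has nonpositive square. Along $\gamma_v$ this reads
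$$(h')^2\le2\ip pY\ip pZ=2h\big(h''+Q_gf(v)h\big)\le2hh''\,,$$
which is the convexity of $\sqrt h$.

Let $v,w$ be unit vectors in a plane with orthonormal basis $e_1,e_2$, and put $S=B_{11}+B_{22}$. Both $B_{12}$ and $B_{11}-B_{22}$ are orthogonal to $Y$, so they have nonnegative squares. By \eqref{gauss},
$$\ip SS\ge4\ip{B_{11}}{B_{22}}\ge4K_g(e_1,e_2)\ge-C\,.$$
As $S$ does not depend on the basis, $0\preceq B_{vv}\preceq S$, and likewise for $w$. So all inner products among $B_{vv}$ and $B_{ww}$ lie in $[-C,0]$.

Put $T=B_{vv}-B_{ww}$, which is orthogonal to $Y$, and
$$P=\eta B_{ww}+\frac{C_1}\eta Y\pm T\,.$$
Then $\ip PY=-\eta<0$, and $\ip PP\le-2C_1+C\le0$ for a suitable $C_1$. Hence $P\succeq0$. Pair with $-p$ and average over $w$ in an orthonormal basis to obtain \eqref{pinch}.
\end{proof}

We use \eqref{pinch} through an identity on geodesic spheres $S_r=\partial D(y,r)$. Let
$$\Phi(r)=\int_{D(y,r)}\Delta h=\int_{S_r}h_r\,.$$
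Integration of the polar form of the Laplacian over $S_r$ gives
\begin{equation}\label{polar}
\Phi'(r)-\int_{S_r}h_{rr}=\int_{S_r}h_r\,\Delta r\,,\qquad\Delta r=\frac{m-1}r+O(r)\,.
\end{equation}

\begin{lemma}\label{lem:two}
For $y,z\in D(x,r_0)$,
$$\tfrac12d(y,z)^2\le-\ip{Y(y)}{Y(z)}\le C\,.$$
\end{lemma}

\begin{proof}
Let $h=h_{Y(y)}$. By \eqref{BY}, $h=\frac12r^2+O(r^3)$ near $y$. The convexity of $\sqrt h$ gives the lower bound, and the convexity of $h$ gives $0\le h\le rh_r$.

Insert \eqref{pinch} with $\eta=r$ in \eqref{polar}. For $r\le3r_0$ we find
$$\frac{m-1-r}m\,\Phi'\le\Big(\frac{m-1}r+C\Big)\Phi\,,\qquad\text{so}\qquad\Phi'\le\Big(\frac mr+C\Big)\Phi\,.$$
As $r\to0$, the quotient $\Phi(r)/r^m$ tends to the area of $\Sp^{m-1}$. Hence $\Phi(r)\le Cr^m$. Since $\int_{S_r}h\le r\Phi(r)$, the integral of $h$ over $D(y,3r_0)$ is at most $C$.

By convexity, $h(z)$ is at most the mean of $h\circ\exp_z$ over the ball of radius $r_0$. The Jacobian of $\exp_z$ is at least 1, so $h(z)\le C$.
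\end{proof}

For each $x$ choose $x'$ with $d(x,x')=r_0/2$ (in the normalization $\ell(x)=1$), and put
$$\xi_x=\frac{Y(x)+Y(x')}{\sqrt{-2\ip{Y(x)}{Y(x')}}}\in\HH^{n+1}\,.$$
Measuring in the norm of $\xi_x$ amounts to normalizing $f$ near $x$ by a M\"obius transformation.

\begin{lemma}\label{lem:morrey}
In the norm of $\xi_x$ we have $c\le|Y|\le C$ and $|dY|\le C$ on $D(x,r_0/2)$. For $y\in D(x,r_0/4)$ we have $|\xi_y|\le C$ and
\begin{equation}\label{morrey}
\int_{D(y,r)}|B|\le Cr^{m-1/4}\,,\qquad 0<r\le r_0/4\,.
\end{equation}
\end{lemma}

\begin{proof}
Every point of $D(x,r_0)$ is at distance at least $r_0/4$ from $x$ or from $x'$. So Lemma \ref{lem:two} and \eqref{M2} give $c\le|Y|\le C$ on this ball. The bound for $\xi_y$ follows, because $y$ and $y'$ lie in the ball and $d(y,y')\ge r_0/4$.

For $p\succeq0$ with $|p|\le1$, the convex function $h_p$ lies between $0$ and $C$ on $D(x,r_0)$. Therefore $|dh_p|\le C$ on $D(x,r_0/2)$. By \eqref{M1} every vector is a difference of two vectors $\succeq0$ of comparable norm, so $|dY|\le C$.

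Now take $h=h_{\xi_x}$, center the spheres at $y$, and use the other half of \eqref{pinch} in \eqref{polar}. Since $h$ and $dh$ are bounded,
$$\frac{m-1+\eta}m\,\Phi'\ge\frac{m-1}r\,\Phi-\frac C\eta r^{m-1}\,.$$
With $\eta=(m-1)/(4m-1)$ this becomes $(r^{1/4-m}\Phi)'\ge-Cr^{-3/4}$. Integrate from $r$ to $r_0/4$, where $\Phi\le C$, to get $\Phi(r)\le Cr^{m-1/4}$. Finally $|B|\le C\Delta h$, by \eqref{M2} and polarization.
\end{proof}

We can now replace $dY$ by a 1-form whose derivative is bounded pointwise and is still timelike.

\begin{lemma}\label{lem:theta}
There are a smooth map $\xi:M\to\HH^{n+1}$ and a smooth $\LL$-valued 1-form $\theta$, rescaled together with $Y$, such that in the norm of $\xi$ and for all unit vectors $v$:

\smallskip
\noindent\emph{(i)} $|Y|\ge c$ and $|Y|+|dY|+|d\xi|+|\theta|+|\nabla\theta|\le C$;

\smallskip
\noindent\emph{(ii)} $\ip{\theta(v)}Y=0$ and $\ip{\theta(v)}{\theta(v)}\ge\frac12$;

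\smallskip
\noindent\emph{(iii)} $(\nabla_v\theta)(v)\succeq c\,\xi$.
\end{lemma}

\begin{proof}
Choose $r_1\le r_0/100$, depending only on $m$ and $\kappa$, so that each $D(x,10r_1)$ carries the coordinates of Theorem B. Let $\{x_a\}$ be a maximal $r_1$-separated set for $\hat g$. The $\hat g$-balls of radius $2r_1$ about these points have bounded overlap, and they support a smooth partition of unity $\{\chi_a\}$ with $|d\chi_a|\le C$.

Let $\xi$ be the multiple of $\sum\chi_a\xi_{x_a}$ that lies in $\HH^{n+1}$. By Lemma \ref{lem:morrey}, on the support of $\chi_a$ it is at bounded distance from $\xi_{x_a}$. The bounds for $Y$, $dY$ and $d\xi$ follow.

In the chart at $x_a$ we have
$$\partial_i\partial_jY=B_{ij}+\Gamma_{ij}^k\partial_kY\,.$$
Morrey's lemma \cite[Theorem 7.19]{GT} says that a function $u$ with $\int|du|\le Cr^{m-1+\alpha}$ on all balls of radius $r$ has oscillation $O(r^\alpha)$ on such balls. Apply it to each scalar component of $\partial_jY$, in an arbitrary direction. By \eqref{morrey}, $\partial_jY$ is bounded in $C^{3/4}$ on $D(x_a,4r_1)$.

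Let a subscript $\varepsilon$ denote convolution in this chart with a standard nonnegative mollifier of small radius $\varepsilon$. Until the last step, all constants are independent of $\varepsilon$. The form $\theta^a$ with components $(\partial_jY)_\varepsilon$ satisfies $\theta^a=dY+O(\varepsilon^{3/4})$ and
$$\nabla_i\theta^a_j=(B_{ij})_\varepsilon+(\Gamma^k_{ij}\partial_kY)_\varepsilon-\Gamma^k_{ij}(\partial_kY)_\varepsilon=(B_{ij})_\varepsilon+O(\varepsilon^{3/4})\,.$$
Let $B^a$ be the tensor with components $(B_{ij})_\varepsilon$, and put $\theta'=\sum\chi_a\theta^a$ and $\bar B=\sum\chi_aB^a$. Since $\sum d\chi_a=0$,
\begin{equation}\label{approx}
\theta'=dY+O(\varepsilon^{3/4})\,,\qquad\nabla\theta'=\bar B+O(\varepsilon^{3/4})\,.
\end{equation}

By \eqref{morrey}, $|\bar B|\le C\varepsilon^{-1/4}$. On the other hand, $\bar B(v,v)$ is an average of vectors $B(w,w)$ with $|w|$ comparable to 1. By (c) and Lemma \ref{lem:Q}, these lie in a fixed convex set $\{p\succeq0:\ip pp\le-c\}$. So does their average, and \eqref{M2} gives
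\begin{equation}\label{lower}
\bar B(v,v)\succeq c\,\varepsilon^{1/4}\xi\,.
\end{equation}

It remains to restore orthogonality to $Y$. The 1-form $\beta=\ip{\theta'}Y$ is $O(\varepsilon^{3/4})$. For $z$ within $\varepsilon$ of $y$, \eqref{BY} gives
$$\ip{B_{ij}(z)}{Y(y)}=-g_{ij}(z)+O\big(\varepsilon|B(z)|\big)\,.$$
Averaging and using \eqref{morrey}, we get $\ip{\bar B}Y=-g+O(\varepsilon^{3/4})$. Consequently
$$(\nabla_v\beta)(w)=\ip{(\nabla_v\theta')(w)}Y+\ip{\theta'(w)}{dY(v)}=O(\varepsilon^{3/4})\,.$$
The form
$$\theta=\theta'-\frac{\beta}{\ip\xi Y}\,\xi$$
is thus orthogonal to $Y$ and still satisfies \eqref{approx}. By \eqref{M1} and \eqref{lower},
$$(\nabla_v\theta)(v)\succeq\big(c\varepsilon^{1/4}-C\varepsilon^{3/4}\big)\xi\,.$$
Fixing $\varepsilon$ small in terms of $m$ and $\kappa$ proves the lemma.
\end{proof}

\section{Extensions to Space}

In this section lengths in $M$ are measured by $\hat g$, which agrees with the normalization of Section 5. For a spacelike vector we write $\|p\|=\ip pp^{1/2}$. Put $k=n-m$ and
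$$\N_x=\theta(T_xM)^\perp\,,\qquad H_x=\N_x\cap\HH^{n+1}\,.$$
The space $\N_x$ is Lorentzian, has dimension $k+2$, and contains $Y(x)$. So $H_x$ is a totally geodesic $(k+1)$-plane, and its ideal boundary is a round $k$-sphere through $f(x)$. With $dY$ in place of $\theta$, and with $m=2$ and $n=3$, these spheres would be the circles of \cite{CDO3} and \cite{Ch}.

Let $\Pi_x$ be the orthogonal projection onto $\N_x$. By Lemma \ref{lem:theta}, $\Pi$ and $d\Pi$ are bounded in the operator norm of $\xi$. We have $\ip{\Pi\xi}{\Pi\xi}=\ip{\Pi\xi}\xi\le-1$. So $\Pi\xi$ has a positive multiple $\nu(x)\in H_x$, and $|\nu|_\xi+|d\nu|_\xi\le C$. The norms of $\xi$ and $\nu$ are therefore comparable, and from here on we use that of $\nu$.

\begin{lemma}\label{lem:fib}
Each point of $\HH^{n+1}$ lies in exactly one plane $H_x$. The resulting map $\pi:\HH^{n+1}\to M$ is smooth and $C$-Lipschitz.
\end{lemma}

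\begin{proof}
The set $\mathcal T=\{(x,q):q\in H_x\}$ is a closed connected submanifold of $M\times\HH^{n+1}$, of dimension $n+1$. Let $(v,\dot q)$ be tangent to it at $(x,q)$. Differentiating $\ip q\theta=0$ gives
$$\ip{\dot q}{\theta(w)}=-\ip q{(\nabla_v\theta)(w)}\,.$$
Put $q_0=-\ip q\nu\ge1$. By Lemma \ref{lem:theta} and \eqref{M2}, the right side is at most $Cq_0|v||w|$ in absolute value, and for $w=v$ it is at least $cq_0|v|^2$. Hence
\begin{equation}\label{horiz}
cq_0|v|\le\|\dot q-\Pi\dot q\|\le Cq_0|v|\,.
\end{equation}
The vector $\Pi\dot q$ is orthogonal to $q$, hence spacelike, and
\begin{equation}\label{split}
\|\dot q\|^2=\|\dot q-\Pi\dot q\|^2+\|\Pi\dot q\|^2\,.
\end{equation}
In particular $|v|\le C\|\dot q\|$, so the projection $\mathcal T\to\HH^{n+1}$ is a local diffeomorphism.

Pull the hyperbolic metric back to $\mathcal T$. Along a Cauchy sequence both $q$ and $x$ are Cauchy, so $\mathcal T$ is complete. The projection is therefore a covering map, and hence a diffeomorphism. The inequality $|v|\le C\|\dot q\|$ is the Lipschitz bound.
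\end{proof}

To match the planes of two immersions we need frames that turn at a bounded rate.

\begin{lemma}\label{lem:frame}
There is a smooth family of linear isometries $W(x)$ from the Lorentz space $\R^{k+2}$ onto $\N_x$, with
$$W\mathbf e_0=\nu\,,\qquad[W(\mathbf e_0+\mathbf e_1)]=[Y]\,,\qquad|dW|\le C\,.$$
\end{lemma}

\begin{proof}
The vector $e=-Y/\ip Y\nu-\nu$ is a unit vector in $\N_x$, orthogonal to $\nu$, with $|de|\le C$ and $[\nu+e]=[Y]$. Set $W\mathbf e_1=e$.

Let $E_x$ be the orthogonal complement of $\nu$ and $e$ in $\N_x$. It is a Euclidean space of dimension $k$, and its projection $\Pi'$ has $|d\Pi'|\le C$. The metric connection $\nabla^E=\Pi'\circ d$ has curvature $\Pi'(d\Pi'\wedge d\Pi')\Pi'$, which is bounded. Since $\pi$ is Lipschitz, the pulled back connection on $\pi^*E$ also has bounded curvature.

We trivialize $\pi^*E$ in the radial gauge. That is, we transport an isometry $\R^k\to(\pi^*E)_o$ along the geodesics from a point $o\in\HH^{n+1}$, obtaining a smooth family $\tilde U$. Let $w$ be a unit vector at distance $R$ from $o$, orthogonal to the radius. The covariant derivative of $\tilde U$ along $w$ is the integral over the radius of the curvature, evaluated on the radial vector and on the Jacobi field that vanishes at $o$ and ends at $w$. Its norm is at most
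$$C\int_0^R\frac{\sinh s}{\sinh R}\,ds\le C\,.$$

Since $\pi\circ\nu$ is the identity and $\nu$ is Lipschitz, $U=\tilde U\circ\nu$ is a family of isometries $\R^k\to E_x$ with $|\nabla^EU|\le C$. Then $dU=\nabla^EU+(d\Pi')U$ is bounded too. Let $W=U$ on the remaining coordinates.
\end{proof}

\begin{lemma}\label{lem:bilip}
Give $M\times\HH^{k+1}$ the metric $y_0^2\,\hat g+g_{\HH}$, where $y_0$ is the time coordinate of $y\in\HH^{k+1}$. Then
$$\Psi(x,y)=W(x)y$$
is a $C$-bi-Lipschitz diffeomorphism onto $\HH^{n+1}$.
\end{lemma}

\begin{proof}
It is a diffeomorphism by Lemma \ref{lem:fib}. Let $q=W(x)y$, so that $q_0=y_0$, and let $\dot q$ be the image of a tangent vector $(v,\dot y)$. Then
$$\Pi\dot q=W\dot y+\Pi(\partial_vW)y\,.$$
Both terms are tangent to $H_x$ at $q$. The first has length $\|\dot y\|$. The second has length at most its Euclidean norm, which is at most $Cy_0|v|$. Together with \eqref{horiz} and \eqref{split}, this shows that $\|\dot q\|^2$ is comparable to $y_0^2|v|^2+\|\dot y\|^2$.
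\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The maps $\nu$ and $\pi$ exhibit $M$ as a retract of $\HH^{n+1}$, so $M$ is contractible. For a unit vector $\omega\in\R^{k+1}$ define
\begin{equation}\label{psi}
\psi(x,\omega)=[W(x)(1,\omega)]=\lim_{s\to\infty}\Psi\big(x,(\cosh s,\omega\sinh s)\big)\,.
\end{equation}
This map is continuous, takes $\{x\}\times\Sp^k$ onto $\partial H_x$ by a M\"obius map, and has $\psi(x,\mathbf e_1)=f(x)$.

Two planes $H_x$ and $H_z$ with a common ideal point are at distance zero, and then $x=z$ because $\pi$ is Lipschitz. So $\psi$ is injective, and by invariance of domain it is an open embedding. It follows that $f$ is an embedding and that the image of $\psi$ misses $\Lambda$.

Suppose that $p\in\Sp^n$ is not in the image of $\psi$. Choose $q_j\in\HH^{n+1}$ tending to $p$, and let $x_j=\pi(q_j)$. No subsequence of $x_j$ converges, since a limit $x$ would have $p\in\partial H_x$. As $\hat g$ is complete and $\pi$ is Lipschitz, the distance from a fixed point to $H_{x_j}$ tends to infinity. So in the ball model the Euclidean diameter of $H_{x_j}$ tends to zero. Hence $f(x_j)\to p$, and $p\in\Lambda$.

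\smallskip
(ii) Construct $\Psi_i$ and $\psi_i$ for each $f_i$. The map $\phi\times\mathrm{id}$ is $L$-bi-Lipschitz for the metrics of Lemma \ref{lem:bilip}. Therefore
$$\Psi_2\circ(\phi\times\mathrm{id})\circ\Psi_1^{-1}$$
is a $CL$-bi-Lipschitz homeomorphism of $\HH^{n+1}$. By Theorem A its boundary map $F$ is quasiconformal, with linear dilatation bounded in terms of $m$, $\kappa$ and $L$. Passing to the limit as in \eqref{psi}, we find
$$F(\psi_1(x,\omega))=\psi_2(\phi(x),\omega)\,.$$
The choice $\omega=\mathbf e_1$ gives $F\circ f_1=f_2\circ\phi$.
\end{proof}

The last formula shows that $F$ keeps a feature of the extension in \cite{CDO3}: the complement of the limit set is fibered by round spheres, and $F$ is a M\"obius map on each of them.

\end{document}
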